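# The Phase Transition of $\ell^1$-minimization for Dictionary Learning

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dictionary learning by $\ell^1$-minimization seeks the factorization $Y=AX$, with unit-norm atoms, whose coefficients have the least $\ell^1$ norm. Simulations have long suggested that this criterion undergoes a sharp phase transition as the coefficients become denser. For overcomplete dictionaries, however, only sufficient conditions were known. We locate the transition for local correctness exactly. Let $A\in\mathbb R^{m\times n}$ be a rotationally invariant random dictionary with $m/n\to\delta$, and let each coefficient be nonzero with probability $\theta$. We give an explicit threshold $\theta_\star$ with the following properties. Below it, $O(n\log n)$ samples make $(A,X)$ a sharp local minimum with high probability. Above it, $(A,X)$ is with high probability not a local minimum, whatever the number of samples. The threshold depends on the dictionary only through $\delta$ and the excess of its frame potential over the Welch bound. For tight frames it equals the Donoho–Tanner threshold for sparse recovery in a *known* dictionary. When the excess is positive, as for Gaussian dictionaries, it is strictly smaller, and whitening the data closes the gap. The proof builds an approximate dual certificate by message passing and makes it exact through a sequence of random restrictions.

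## 1 Introduction

The theory of sparse representation predicts practice down to the constants. Suppose that a signal $y\in\mathbb R^m$ is a combination of a few columns of a known dictionary $A\in\mathbb R^{m\times n}$. Its coefficients can be sought by solving

$$\text{minimize } \|x\|_1\quad\text{subject to}\quad Ax=y. \tag{1.1}$$

Early guarantees for (1.1) were based on coherence and allowed about $\sqrt m$ nonzeros [DE03]. Later ones allowed a small constant fraction of nonzeros [CT05]. Finally, Donoho and Tanner gave an exact answer [Don06, DT09]. For a random dictionary with $m/n\to\delta$, a typical vector with $\theta n$ nonzeros is recovered if $\theta<\theta_{\rm DT}(\delta)$, and is not recovered if $\theta>\theta_{\rm DT}(\delta)$.

Often no suitable dictionary is known, and one must be learned from examples [OF96]:

> Given $Y=AX\in\mathbb R^{m\times p}$, where $X$ is sparse and both factors are unknown, find $A$ and $X$.

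The counterpart of (1.1) for this problem is

$$\text{minimize } \|X'\|_1\quad\text{subject to}\quad A'X'=Y,\quad \|A'_i\|=1\ \ \forall i. \tag{1.2}$$

This program is not convex, and any method that solves it needs the true pair to be at least a local minimum. Gribonval and Schnass [GS10] gave sufficient conditions for this when $A$ is square. Geng, Wang and Wright [GWW11] treated overcomplete dictionaries, with $k=O(\sqrt m)$ nonzeros per column at best and on the order of $n^3k$ samples. They also ran simulations with $p=5n\log n$ and observed an abrupt change from success to failure as $k$ increased. They set the explanation of this phase transition as a long-term goal. To our knowledge, no threshold for (1.2) has since been computed for any overcomplete ensemble.

We compute the threshold for local correctness, for every aspect ratio and every rotationally invariant ensemble of bounded norm:

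> With order $n\log n$ samples, the true factorization is a local minimum of (1.2) exactly up to an explicit density $\theta_\star$. For tight frames, $\theta_\star=\theta_{\rm DT}$. Otherwise $\theta_\star<\theta_{\rm DT}$, and beyond $\theta_\star$ the $\ell^1$ norm can be lowered by moving the dictionary towards a tight frame.

Table 1 gives the values for the three aspect ratios simulated in [GWW11].

| $m/n$ | 1 | 0.8 | 0.6 |
|---|---|---|---|
| Gaussian dictionary | $(3-\sqrt5)/2\approx0.38$ | 0.28 | 0.19 |
| Random tight frame, or whitened data | 1 | 0.46 | 0.26 |

Table 1: **The threshold $\theta_\star$** for Bernoulli–Gaussian coefficients. The second row is the Donoho–Tanner threshold.

Local optimality requires a dual certificate for each sample, and these certificates must jointly satisfy about $mn$ linear equations. Near the threshold the least-squares certificate does not work. We use message passing instead, as Bayati, Lelarge and Montanari [BLM15] did for (1.1). Two further ideas handle the joint equations. First, running the iteration on two weakly correlated samples shows that the equations hold approximately on average. Second, revealing the support in small random pieces shows that any small error can be cancelled, at every density below $\delta$. The golfing scheme of Gross [Gro11], also used in [GWW11], then gives an exact certificate.

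### 1.1 Organization

Section 2 states the model and the results and compares them with earlier work. Section 3 gives optimality conditions. Section 4 constructs the approximate certificate, and Section 5 makes it exact. Section 6 proves failure above the threshold, and Section 7 proves two corollaries. The appendices contain supporting lemmas.

### 1.2 Notation

$M^*$ is the transpose of $M$, and $\|\cdot\|$ is the Euclidean or operator norm. The norms $\|M\|_1$ and $\|M\|_\infty$ are entrywise, and $\|M\|_{2,\infty}$ is the largest Euclidean norm of a row. $\mathcal P_\Omega$ keeps the entries indexed by $\Omega$. Scalar functions act entrywise, $\odot$ is the entrywise product, and $[t]_a=\max\{-a,\min\{t,a\}\}$. "With high probability" (w.h.p.) means with probability tending to one as $n\to\infty$. For random quantities, $o(\cdot)$ refers to convergence in probability. We often use Bessel's inequality: if $x$ has centered, uncorrelated entries of variance at most one, then for every scalar random variable $a$,

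$$\|\mathbb E[ax]\|^2\le \mathbb E a^2. \tag{1.3}$$

## 2 Main Result

Let $m\le n$ and $m/n\to\delta\in(0,1]$. Let $\bar A\in\mathbb R^{m\times n}$ be a random matrix of rank $m$ whose law is invariant under right multiplication by orthogonal matrices, and put $\bar G=\bar A^*\bar A$. We assume that for constants $C_0$ and $v$,

$$\|\bar G\|\le C_0\ \text{ w.h.p.},\qquad \tfrac1n\operatorname{tr}\bar G=1+o(1),\qquad \tfrac1n\operatorname{tr}\bar G^2=\frac{1+v}{\delta}+o(1). \tag{2.1}$$

The dictionary $A$ is $\bar A$ with its columns normalized, and $G=A^*A$. The number $v\ge0$ is the limiting relative excess of the frame potential $\|G\|_F^2$ over the Welch bound $n^2/m$. Gaussian matrices have $v=\delta$. Random tight frames, obtained by scaling $m$ rows of a Haar orthogonal matrix, have $v=0$.

The entries of $X\in\mathbb R^{n\times p}$ are iid and independent of $A$. Each is zero with probability $1-\theta\in(0,1)$, and otherwise has the law of a fixed symmetric subgaussian variable $\xi$ with

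$$\mathbb P[\xi=0]=0,\qquad \mathbb E\xi^2=1,\qquad \beta\doteq(\mathbb E|\xi|)^2. \tag{2.2}$$

For Gaussian $\xi$, $\beta=2/\pi$.

To define the threshold, let $g\sim\mathcal N(0,1)$. For $\lambda\in[0,\infty]$ put

$$J(\lambda)=(1-\theta)^2\big(\mathbb E\, g[\lambda g]_1\big)^2-(1-\delta)\big(\theta+(1-\theta)\,\mathbb E[\lambda g]_1^2\big),\qquad J_\star(\delta,\theta)=\max_\lambda J(\lambda), \tag{2.3}$$

where $[\infty\cdot g]_1=\operatorname{sign}g$. Then $\theta_\star$ is the unique solution in $(0,\delta]$ of

$$J_\star(\delta,\theta)=\beta v\,\theta. \tag{2.4}$$

Appendix A shows that $J_\star(1,\theta)=\frac2\pi(1-\theta)^2$, and that for $\theta<\delta<1$,

$$J_\star(\delta,\theta)=(1-\delta)\Big(\sqrt{\tfrac2\pi}\,\frac{(1-\theta)e^{-t^2/2}}{t}-\delta\Big),\quad\text{where}\quad (1-\theta)\,\mathbb P[|g|<t]=1-\delta. \tag{2.5}$$

For $v=0$, these are the usual parametric equations of the weak Donoho–Tanner threshold, so $\theta_\star=\theta_{\rm DT}(\delta)$. The threshold is strictly decreasing in $\beta v$.

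Let $\mathcal M$ be the feasible set of (1.2). We call $(A,X)$ a *sharp local minimum* if, for some $a>0$ and all $(A',X')\in\mathcal M$ near it,
$$\|X'\|_1\ge\|X\|_1+a\big(\|A'-A\|_F+\|X'-X\|_F\big).$$

**Theorem 2.1.** *Let $(A,X)$ follow the model above.*

*(i) Suppose $\theta<\theta_\star$. There is a constant $C$, depending only on $\delta$, $\theta$ and the law of $\xi$, such that if $Cn\log n\le p\le n^{O(1)}$, then w.h.p. $(A,X)$ is a sharp local minimum of (1.2).*

*(ii) Suppose $\theta>\theta_\star$. For every sequence $p=p(n)\ge1$, w.h.p. $(A,X)$ is not a local minimum of (1.2). The objective decreases linearly along a curve in $\mathcal M$ whose dictionary leaves $A$ in the direction*

$$\Delta_A=-A\big(G-\operatorname{diag}(G^2)\big). \tag{2.6}$$

The direction (2.6) is the negative gradient of $\frac14\|A^*A\|_F^2$ on the set of dictionaries with unit columns. Thus the criterion fails because it prefers tight frames. When $v>0$, this happens before sparse recovery itself fails.

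**Corollary 2.2.** *Suppose $\theta_\star<\theta<\theta_{\rm DT}(\delta)$ and $p\le n^{O(1)}$. Then w.h.p. every column $x_j$ of $X$ is the unique solution of (1.1) with $y=Ax_j$. Nevertheless, $A$ is not a local minimizer of $A'\mapsto\min\{\|X'\|_1: A'X'=Y\}$ among dictionaries with unit columns.*

The loss can be removed without knowing $A$.

**Corollary 2.3.** *Let $Y'=AX'$ consist of $p'$ further independent samples, with $p'/n\to\infty$, and let $T=(Y'Y'^*)^{-1/2}$. Write $TY=\hat A\hat X$, where $\hat A$ is $TA$ with normalized columns and $\hat X$ is $X$ with its rows rescaled accordingly. Then, for every $v$, the conclusions of Theorem 2.1 on local minimality hold for $(\hat A,\hat X)$ with $\theta_{\rm DT}(\delta)$ in place of $\theta_\star$.*

### 2.1 Comparison to existing results

The closest work on overcomplete dictionaries is [GWW11] and its extension to noise and outliers by Gribonval, Jenatton and Bach [GJB15]. Both give sufficient conditions based on coherence, and both use at least cubically many samples. For random dictionaries, Theorem 2.1 replaces these conditions by an exact threshold at linear sparsity, with $O(n\log n)$ samples. Those papers apply to deterministic dictionaries, which ours does not. Our coefficient model is the Bernoulli model of [GS10], whose overcomplete case was left open in [GWW11].

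For *square* dictionaries, Wu and Yu [WY18] found a sufficient and almost necessary condition; see also [WWY20]. Their analysis inverts the dictionary and obtains the objective in closed form, which is impossible when $m<n$. For $\delta=1$ and Gaussian $\xi$ our condition reads $(1-\theta)^2>\theta v$, an asymptotic counterpart of theirs. The new content of Theorem 2.1 is the range $\delta<1$.

Other work concerns different objectives. This includes response maximization [Sch15], volume-based criteria with global guarantees [HH23, SH25], and nonnegative penalized coding [Dor26]. Provable algorithms appear in [SWW12, AAJN16, BKS15, MSS16, SQW17, NW23], and whitening is used in [SQW17] to reduce square dictionaries to nearly orthogonal ones. Sakata and Kabashima [SK13] give nonrigorous predictions for the number of samples needed under an $\ell^0$ constraint. None of these works gives a sparsity threshold for (1.2).

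### 2.2 Discussion

Part (ii) limits every method that returns a local or global minimizer of (1.2). Part (i) is local. It does not assert that a descent method finds $(A,X)$ from a random start, or that the global threshold is also $\theta_\star$. Some upper bound on $p$ is needed in (i) when $\delta<1$, since among exponentially many samples some will be dense. It would be interesting to treat $p/n\to a\in(1,\infty)$. We conjecture that the threshold is then obtained by replacing $\delta$ with $\delta(1-1/a)$ on the left of (2.4), but we have no proof.

## 3 Local Properties and Dual Certificates

We may write $\bar G=O\Lambda O^*$, with $O$ Haar distributed and independent of the diagonal matrix $\Lambda$. By passing to subsequences and conditioning, we may assume that $\Lambda$ is deterministic and satisfies (2.1). Let $V$ and $\bar V$ be the ranges of $G$ and $\bar G$, and let $\bar P$ project onto $\bar V$. Concentration on the sphere gives $\bar G_{ii}=1+o(1)$ and $(\bar G^2)_{ii}=(1+v)/\delta+o(1)$, uniformly in $i$. Hence, for a positive diagonal matrix $D$,

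$$V=D^{-1}\bar V,\qquad \|D-I\|=o(1),\qquad \|G-\bar G\|=o(1). \tag{3.1}$$

These are the only relations between $A$ and $\bar G$ that the proof uses.

Let $\Omega$ be the support of $X$. A pair $(\Delta_A,\Delta_X)$ is *tangent* if
$$\Delta_AX+A\Delta_X=0\qquad\text{and}\qquad\operatorname{diag}(A^*\Delta_A)=0.$$
The directional derivative of the objective is
$$f'(\Delta_X)=\langle\operatorname{sign}X,\Delta_X\rangle+\|\mathcal P_{\Omega^c}\Delta_X\|_1 .$$
The following lemma is a version of the criteria in [GS10, GWW11].

**Lemma 3.1.** *If $f'(\Delta_X)>0$ for every nonzero tangent pair, then $(A,X)$ is a sharp local minimum. If $f'(\Delta_X)<0$ for some tangent pair, then the objective decreases linearly along a curve in $\mathcal M$ with that initial velocity.*

*Proof.* If $(A,X)$ is not a sharp local minimum, there are points of $\mathcal M$ converging to it whose difference quotients have nonpositive upper limit. A subsequence of the normalized differences converges to a nonzero tangent pair. Since $\|X'\|_1-\|X\|_1=f'(X'-X)$ near $X$, this pair has $f'\le0$.

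For the second claim, let $A(t)$ be $A+t\Delta_A$ with normalized columns, so that $A(t)=A+t\Delta_A+O(t^2)$. As $A$ has rank $m$, we can set
$$X(t)=X+t\Delta_X+A(t)^\dagger\big(Y-A(t)(X+t\Delta_X)\big)=X+t\Delta_X+O(t^2).$$
This curve lies in $\mathcal M$, and $\|X(t)\|_1=\|X\|_1+tf'(\Delta_X)+O(t^2)$. □

For $\kappa\in(0,1]$, call $A$ *$(\theta',\kappa)$-spread* if

$$\|h_{S^c}\|_1\ge\kappa\sqrt n\,\|h\|\qquad\text{for all } h\in\ker A \text{ and all } |S|\le\theta'n. \tag{3.2}$$

This is a form of Kashin's property [Kas77]. It holds at every density below $\delta$.

**Lemma 3.2.** *For each $\theta'<\delta$ there is $\kappa=\kappa(\theta',\delta)>0$ such that w.h.p. $A$ is $(\theta',\kappa)$-spread.*

*Proof.* See Appendix C. □

Spreadness lets us move a vector into $V$ by a uniformly small change that avoids a prescribed set.

**Lemma 3.3.** *Let $A$ be $(\theta',\kappa)$-spread, $|S|\le\theta'n$ and $a\in\mathbb R^n$. There is $e$ with $e_S=0$, $a+e\in V$ and $\|e\|_\infty\le\operatorname{dist}(a,V)/(\kappa\sqrt n)$.*

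*Proof.* By (3.2), $h_{S^c}\mapsto-\langle a,h\rangle$ is a well-defined functional on $\{h_{S^c}:h\in\ker A\}$. Its norm with respect to $\ell^1$ is at most $\operatorname{dist}(a,V)/(\kappa\sqrt n)$. Extend it by the Hahn–Banach theorem, and let $e$ represent the extension. Then $a+e\perp\ker A$. □

We always take the $e$ of least Euclidean norm, which makes our constructions measurable.

Let $\mathcal R$ be the space of $n\times n$ matrices with columns in $V$ and zero diagonal. Call $Z\in\mathbb R^{n\times p}$ *admissible* if its columns lie in $V$ and $\mathcal P_\Omega Z=0$. In that case $ZX^*\in\mathcal R$.

**Lemma 3.4.** *Let $A$ be $(\theta',\kappa)$-spread, and let every column of $X$ have at most $\theta'n$ nonzeros. Suppose that*

*(a) every matrix in $\mathcal R$ equals $ZX^*$ for some admissible $Z$;*

*(b) some $W$ with columns in $V$ satisfies $\mathcal P_\Omega W=\operatorname{sign}X$, $\|\mathcal P_{\Omega^c}W\|_\infty<1$ and $WX^*=G\Gamma$, with $\Gamma$ diagonal.*

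*Then $f'(\Delta_X)>0$ for every nonzero tangent pair.*

*Proof.* Given a tangent pair, write $\Delta_A=AB$. The columns of $\Delta_X+BX$ lie in $\ker A$. So $\langle Z,\Delta_X\rangle=-\langle ZX^*,B\rangle$ for every $Z$ with columns in $V$. In particular $\langle W,\Delta_X\rangle=-\langle A\Gamma,\Delta_A\rangle=0$, and therefore
$$f'(\Delta_X)=\|\mathcal P_{\Omega^c}\Delta_X\|_1-\langle \mathcal P_{\Omega^c}W,\Delta_X\rangle\ge0.$$
Equality forces $\Delta_X$ to be supported on $\Omega$. In that case, choose an admissible $Z$ with $ZX^*=A^*\Delta_A\in\mathcal R$. Then $0=\langle Z,\Delta_X\rangle=-\|\Delta_A\|_F^2$. Thus $A\Delta_X=0$, and (3.2) gives $\Delta_X=0$. □

It remains to verify (a) and (b). Theorem 4.1 supplies an approximate certificate, and Theorem 5.1 shows that such a certificate suffices. Together with Lemmas 3.1, 3.2 and 3.4, applied with $\theta'=(\theta+\delta)/2$, they prove Theorem 2.1(i).

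## 4 The Approximate Certificate

Let $x$ be a generic column of $X$. Let $b$ be an independent vector of iid uniform signs, and put $\omega=(x,b)$. Write
$$c=\sqrt\beta,\qquad\gamma=\theta c=\mathbb E|x_i|.$$
With the dictionary fixed, a vector $u=u(\omega)$ is an *$(\varepsilon,\eta)$-certificate* for $(V,G)$ if

$$u_i=\operatorname{sign}x_i\ \text{ when } x_i\ne0,\qquad |u_i|\le1-\varepsilon\ \text{ when } x_i=0, \tag{4.1}$$

$$\mathbb P_\omega\big[\operatorname{dist}(u,V)>\eta\sqrt n\big]\le\exp(-n^{1/20}), \tag{4.2}$$

$$\big\|\mathbb E_\omega[ux^*]-\gamma G\big\|_{2,\infty}\le\eta. \tag{4.3}$$

The first two conditions are those of sparse recovery. The third is the averaged form of $WX^*=G\Gamma$. It forces $u$ to contain the component $cGx$, and this is how $v$ enters the threshold.

**Theorem 4.1.** *Suppose $\theta<\theta_\star$. There is $\varepsilon>0$ such that, for every fixed $\eta>0$, w.h.p. both $(\bar V,\bar G)$ and $(V,G)$ have an $(\varepsilon,\eta)$-certificate.*

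### 4.1 The construction

Lemma A.1 provides $\varepsilon\in(0,1)$ and a finite $\lambda\ge0$ such that $\alpha\doteq(1-\theta)\,\mathbb P[\lambda|g|<1-\varepsilon]$ and $\tau\doteq\lambda\alpha$ satisfy

$$\alpha>1-\delta,\qquad \tau^2=(1-\delta)\big(\theta+(1-\theta)\mathbb E[\lambda g]_{1-\varepsilon}^2\big)+\beta v\theta. \tag{4.4}$$

Let $\mathsf X$ be distributed as an entry of $x$, and let $\mathsf S\sim\mathcal N(0,\tau^2)$ be independent of it. Define
$$\chi(\mathsf X,\mathsf S)=1_{\mathsf X=0}\,[\mathsf S/\alpha]_{1-\varepsilon}-\mathsf S,\qquad \mathsf F=\operatorname{sign}\mathsf X-c\mathsf X+\chi(\mathsf X,\mathsf S),\qquad \nu^2=\mathbb E\mathsf F^2.$$
The derivative $\chi'$ in the second argument equals $1/\alpha-1$ with probability $\alpha$, and $-1$ otherwise. Hence

$$\mathbb E[\chi\mid\mathsf X]=0,\qquad \mathbb E\chi'=0,\qquad \mathbb E\chi'^2=1/\alpha-1,\qquad \mathbb E\,\mathsf F\mathsf X=0. \tag{4.5}$$

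Put $M_1=\frac nm\bar P-I$ and $M_2=\bar G-I$. Their normalized traces tend to zero, and $\frac1n\operatorname{tr}(M_kM_l)\to d_{kl}$, where
$$d_{11}=d_{12}=\frac1\delta-1,\qquad d_{22}=\frac{1+v}\delta-1.$$
By (4.5) and Gaussian integration by parts, the three terms of
$$c\mathsf X+\mathsf S+\mathsf F=\operatorname{sign}\mathsf X+1_{\mathsf X=0}[\mathsf S/\alpha]_{1-\varepsilon}$$
are orthogonal. So the bracket in (4.4) equals $\beta\theta+\tau^2+\nu^2$, and (4.4) becomes

$$\tau^2=d_{11}\nu^2+\beta\theta\,d_{22}. \tag{4.6}$$

Starting from $f_0=\nu b$, define for $t\ge1$

$$s_t=M_1f_{t-1}+cM_2x,\qquad \chi_t=\chi(x,s_t),\qquad f_t=\operatorname{sign}x-cx+\chi_t,\qquad u_t=cx+s_t+f_t. \tag{4.7}$$

This is an orthogonal message passing iteration in the sense of [MP17, RSF19]. Each $u_t$ satisfies (4.1), and direct substitution gives

$$u_t=c\,\bar Gx+\tfrac nm\bar Pf_t+(s_t-s_{t+1}). \tag{4.8}$$

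The first two terms lie in $\bar V$. We will show that the last term is small, and that $f_t$ is almost uncorrelated with $x$.

### 4.2 Analysis

*Proof of Theorem 4.1.* The index $t$ is fixed as $n\to\infty$, and $C_t$ denotes constants independent of $n$. Uniformly in $O$, the iterates are odd, $C_t$-Lipschitz functions of $(x,\operatorname{sign}x,b)$, because $1_{x_i=0}=1-|\operatorname{sign}x_i|$. Their norms are at most $C_t(\sqrt n+\|x\|)$. Thus the normalized inner products below are uniformly integrable, and converge in mean when they converge in probability. If $\tau=0$, the Gaussian variables below all vanish and the estimates on them are trivial.

**(i) Convergence.** Apply Lemma D.1 to the successive products $M_2x,\ M_1f_0,\ M_1f_1,\dots$. It describes the entries of $s_t$ by centered, jointly Gaussian variables $\mathsf S_t$, independent of the corresponding entry of $\omega$. Write $\mathsf F_t$ for the variable describing $f_t$.

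We check the hypothesis of the lemma inductively. Suppose $\mathsf S_t$ has variance $\tau^2$. By (4.5) and integration by parts, $\mathsf F_t$ is orthogonal to $\mathsf X$ and to all earlier Gaussian variables, and $\mathbb E\mathsf F_t^2=\nu^2$. These properties also hold for $\mathsf F_0$. By (4.6), $\mathsf S_{t+1}$ again has variance $\tau^2$.

Let $\eta_t^2=\mathbb E(\mathsf S_t-\mathsf S_{t+1})^2$. For $t\ge1$, inequality (B.1) gives
$$\eta_{t+1}^2=d_{11}\,\mathbb E\big(\chi(\mathsf X,\mathsf S_t)-\chi(\mathsf X,\mathsf S_{t+1})\big)^2\le\Big(\frac1\delta-1\Big)\Big(\frac1\alpha-1\Big)\eta_t^2.$$
The factor is less than one because $\alpha>1-\delta$. Therefore

$$\tfrac1n\|s_t-s_{t+1}\|^2=\eta_t^2+o(1),\qquad \lim_{t\to\infty}\eta_t=0. \tag{4.9}$$

**(ii) Two correlated samples.** We claim that

$$\mathbb E_O\big\|\mathbb E_\omega[\chi_tx^*]\big\|_F^2=o(n). \tag{4.10}$$

Fix $\rho\in(0,1)$. Form $\tilde\omega$ from $\omega$ by keeping each coordinate $(x_i,b_i)$ with probability $\rho$ and otherwise resampling it, independently over $i$. For square-integrable $\phi$ with Efron–Stein components $\phi_I$ [OD14, Chapter 8],
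$$\mathbb E\,\phi(\omega)\phi(\tilde\omega)=\sum_{I\subset[n]}\rho^{|I|}\,\mathbb E\phi_I^2\ \ge\ \rho\sum_l\mathbb E\phi_{\{l\}}^2\ \ge\ \rho\,\|\mathbb E[\phi x]\|^2.$$
Run (4.7) on $\omega$ and on $\tilde\omega$ with the same $O$. Summing over coordinates gives

$$\big\|\mathbb E_\omega[\chi_tx^*]\big\|_F^2\le\rho^{-1}\,\mathbb E_{\omega,\tilde\omega}\langle\chi_t,\tilde\chi_t\rangle. \tag{4.11}$$

Lemma D.1 applies to the two runs jointly, by the check made in (i). Let $r_t$ be the correlation of $\mathsf S_t$ and $\tilde{\mathsf S}_t$, and let
$$k_t=\mathbb E\,\chi(\mathsf X,\mathsf S_t)\chi(\tilde{\mathsf X},\tilde{\mathsf S}_t)=\lim_n\tfrac1n\mathbb E\langle\chi_t,\tilde\chi_t\rangle.$$
Split
$$\chi(\mathsf X,s)=\big(1_{\mathsf X=0}-(1-\theta)\big)[s/\alpha]_{1-\varepsilon}+\big((1-\theta)[s/\alpha]_{1-\varepsilon}-s\big).$$
The cross terms in $k_t$ vanish. The first summand is a centered function of $\mathsf X$ times an odd function of $s$, so it contributes $O(\rho|r_t|)$. By (4.5), the second has no Hermite component of degree zero or one, so it contributes $O(r_t^2)$. Thus $|k_t|\le C(\rho|r_t|+r_t^2)$.

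Since $\mathbb E\,\mathsf F_t\tilde{\mathsf X}=\mathbb E\,\tilde{\mathsf F}_t\mathsf X=0$, we also have $\tau^2r_1=\rho\,(d_{11}\nu^2+\beta\theta d_{22})$, and for $t\ge1$,
$$\tau^2r_{t+1}=d_{11}\big(\rho\,\mathbb E(\operatorname{sign}\mathsf X-c\mathsf X)^2+k_t\big)+\rho\beta\theta d_{22}.$$
By induction, $|r_t|\le C_t\rho$ and $|k_t|\le C_t\rho^2$. So the expectation of (4.11) is at most $(C_t\rho+o(1))n$. As $\rho$ is arbitrary, (4.10) follows.

**(iii) Every row.** Let $N(O)=\mathbb E_\omega[u_tx^*]-\gamma\bar G$. We have $\mathbb E[(\operatorname{sign}x-cx)x^*]=0$ and $c\,\mathbb E[xx^*]=\gamma I$. So (4.8) gives
$$N(O)=\tfrac nm\bar P\,\mathbb E_\omega[\chi_tx^*]+\mathbb E_\omega[(s_t-s_{t+1})x^*].$$
By (4.9), (4.10) and (1.3), $\mathbb E\|N\|_F^2\le(\eta_t^2+o(1))n$. Permutation symmetry shows that the row norms of $N$ are identically distributed. Hence each has mean at most $\eta_t+o(1)$.

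To bound their maximum, we show that $N$ is Lipschitz. For a unit vector $a$, the odd function $\langle a,f_t\rangle$ has median zero. Lemma B.1 therefore gives $\|\mathbb E_\omega f_tf_t^*\|\le C_tn^{2/3}$. Let a hat denote quantities computed from another orthogonal matrix $\hat O$. Then $\|M_k-\hat M_k\|_F\le C\|O-\hat O\|_F$, and
$$s_{t+1}-\hat s_{t+1}=(M_1-\hat M_1)f_t+\hat M_1(f_t-\hat f_t)+c(M_2-\hat M_2)x.$$
Using $\mathbb E\|Mf\|^2\le\|M\|_F^2\|\mathbb Eff^*\|$ and induction, we get
$$\mathbb E_\omega\|u_t-\hat u_t\|^2\le C_tn^{2/3}\|O-\hat O\|_F^2.$$
By (1.3), each row norm of $N$ is a $C_tn^{1/3}$-Lipschitz function of $O$. Changing the sign of a column of $O$ does not affect $\bar G$, so we may take $O$ uniform on $SO(n)$. By (B.2), a fixed deviation above the mean has probability at most $\exp(-\Omega(n^{1/3}))$. A union bound over the rows gives $\|N\|_{2,\infty}\le\eta_t+o(1)$.

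**(iv) Every sample.** By (4.8), $\operatorname{dist}(u_t,\bar V)\le\|s_t-s_{t+1}\|$. By (4.9), the median of the right side over $\omega$ is at most $(\eta_t+o(1))\sqrt n$. By Lemma B.1, it exceeds its median by more than $C_tn^{1/3}$ with probability at most $\exp(-n^{1/20})$.

Now choose $t$ with $\eta_t\le\eta/4$. Then w.h.p. $u_t$ is an $(\varepsilon,\eta/2)$-certificate for $(\bar V,\bar G)$. Finally, (3.1) gives $\|G-\bar G\|_{2,\infty}=o(1)$ and
$$\operatorname{dist}(u_t,V)\le\|I-D^{-1}\|\sqrt n+\|D^{-1}\|\operatorname{dist}(u_t,\bar V).$$
So w.h.p. $u_t$ is an $(\varepsilon,\eta)$-certificate for $(V,G)$. □

## 5 Exact Correction

In this section the dictionary is deterministic.

**Theorem 5.1.** *Fix $\theta<\theta'<1$ and $\kappa,\varepsilon\in(0,1]$. There are $\eta>0$ and $C$, the latter depending only on $\theta,\theta',\kappa$ and the law of $\xi$, for which the following holds. Suppose that $A$ is $(\theta',\kappa)$-spread, that $\|G\|\le2C_0$, and that $(V,G)$ has an $(\varepsilon,\eta)$-certificate. If $Cn\log n\le p\le n^{O(1)}$, then the hypotheses of Lemma 3.4 hold with probability $1-o(1)$, uniformly in $A$.*

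The proof rests on two lemmas, in which $A$ is $(\theta',\kappa)$-spread and $n$ is large. The first says that every residual can be produced, on average, by a bounded perturbation that avoids the support.

**Lemma 5.2.** *There is $K\ge1$, depending only on $\theta,\theta',\kappa$ and the law of $\xi$, such that each $R\in\mathcal R$ admits a function $\zeta_R$ with*
$$\zeta_R(x)\in V,\qquad \zeta_R(x)\odot x=0,\qquad\|\zeta_R(x)\|_\infty\le K\|R\|_{2,\infty},\qquad\mathbb E[\zeta_R(x)x^*]=R.$$

The second is its finite-sample form.

**Lemma 5.3.** *Let $X$ have $q\ge C_2n\log n$ columns, where $C_2$ depends only on $K$ and the law of $\xi$, and fix $R\in\mathcal R$. With probability at least $1-e^{-n/2}$, condition (a) of Lemma 3.4 holds, and there is an admissible $Z$ with $ZX^*=R$ and $\|Z\|_\infty\le5K\|R\|_{2,\infty}/q$.*

### 5.1 Proof of Theorem 5.1

Take $\eta=\varepsilon\kappa/(100K)$ and $C=3C_2$. Call $\omega$ *good* if $\|x\|_0\le\theta'n$ and $\operatorname{dist}(u,V)\le\eta\sqrt n$. Attach an independent sign vector to each sample. By (4.2), Hoeffding's inequality and $p\le n^{O(1)}$, w.h.p. all $p$ samples are good.

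For good $\omega$, Lemma 3.3 gives $w=u+e\in V$, where $e$ vanishes on the support of $x$ and $\|e\|_\infty\le\eta/\kappa$. Define
$$R(\omega)=1_{\rm good}\big(wx^*-G\operatorname{diag}(|x|)\big).$$
Since $w_ix_i=|x_i|$ and $G_{ii}=1$, we have $R(\omega)\in\mathcal R$. By (4.3) and (1.3), for large $n$,
$$\|\mathbb ER(\omega)\|_{2,\infty}\le\eta+\eta/\kappa+(1+\|G\|)\,\mathbb P[\text{not good}]^{1/2}\le3\eta/\kappa.$$

Split the samples into two halves, each of size at least $p/3$. Let $R_1$ and $R_2$ be the sums of $R(\omega_j)$ over the two halves. Apply Lemma B.2 to each row of $\sum_j1_{\rm good}\,w_jx_j^*$ and to each entry of $\sum_j1_{\rm good}\,|x_j|$. This shows that w.h.p., for $k=1,2$,
$$\|R_k\|_{2,\infty}\le3\eta p/\kappa+O(\sqrt{np})\le4\eta p/\kappa.$$

Each $R_k$ is independent of the *other* half. We can therefore apply Lemma 5.3 to $R_1$ using the second half, and to $R_2$ using the first. This gives condition (a), and an admissible $Z$ with
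$$ZX^*=R_1+R_2,\qquad\|Z\|_\infty\le60K\eta/\kappa.$$
Put $W=[w_1,\dots,w_p]-Z$. Its columns lie in $V$, it equals $\operatorname{sign}X$ on $\Omega$, and $WX^*=G\sum_j\operatorname{diag}(|x_j|)$. Off $\Omega$ its entries are bounded by $1-\varepsilon+61K\eta/\kappa<1$. This is condition (b). □

### 5.2 Proof of Lemma 5.2

Assume $\|R\|_{2,\infty}\le1$. The natural candidate $Rx/\theta$ is unbounded and does not vanish on the support. Erasing the whole support at once would change it too much, so we erase the support in small pieces.

Choose $r$ so large that the solution $\rho$ of $(1-\rho)^r=1-\theta$ satisfies $\rho\le\kappa^2/36$. Let $T_1,\dots,T_r$ be independent sets, each containing every index independently with probability $\rho$. Put $S_t=T_1\cup\dots\cup T_t$. We may write $x=\boldsymbol\xi\odot1_{S_r}$, where $\boldsymbol\xi$ is an independent vector of iid copies of $\xi$. Set
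$$\theta_t=1-(1-\rho)^t+t(\theta'-\theta)/r,$$
so that $\theta_0=0$ and $\theta_r=\theta'$. For any fixed $S$ with $|S|\le\theta_{t-1}n$, the mean of $|S\cup T_t|$ is at most $\big(\theta_t-(\theta'-\theta)/r\big)n$. By Hoeffding's inequality,

$$\mathbb P\big[|S\cup T_t|>\theta_tn\big]\le\exp\big(-2n(\theta'-\theta)^2/r^2\big). \tag{5.1}$$

**(i) The first piece.** Let $y=\rho^{-1/2}\boldsymbol\xi\odot1_{T_1}$, which has independent centered entries of variance one. Let $a=Ry\in V$. Then $\mathbb E[ay^*]=R$, $\mathbb Ea_i^2\le1$ and $\mathbb Ea_i^4\le\mu\doteq3+\mathbb E\xi^4/\rho$. Because $R_{ii}=0$, the entry $a_i$ is independent of the event $i\in T_1$. With $M=\sqrt{\mu/\rho}$ and $a'=[a]_M\odot1_{T_1^c}$, we obtain
$$\mathbb E(a_i-a_i')^2\le\rho+\mu/M^2=2\rho.$$

If $|T_1|>\theta_1n$, put $z=0$. Otherwise use Lemma 3.3 to form $z=a'+e\in V$, vanishing on $T_1$, with
$$\|e\|_\infty\le\kappa^{-1}\min\big\{M,\ \|a-a'\|/\sqrt n\big\}.$$
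Then $\|z\|_\infty\le2M/\kappa$. By (5.1), the first case contributes at most $\rho$ to $\mathbb E(z_i-a_i)^2$ for large $n$. Hence
$$\mathbb E(z_i-a_i)^2\le4\rho+4\rho/\kappa^2+\rho\le1/4.$$
By (1.3), $\|R-\mathbb E[zy^*]\|_{2,\infty}\le1/2$, and this residual is again in $\mathcal R$.

Repeat the construction on the successive residuals, rescaled, and sum the geometric series. The result is a function $z_1(y)\in V$ that vanishes on $T_1$, is zero if $|T_1|>\theta_1n$, and satisfies
$$\|z_1\|_\infty\le4M/\kappa,\qquad\mathbb E[z_1y^*]=R.$$
Iterated truncation of this kind goes back to [LV10].

**(ii) Each further piece.** Fix $t\ge2$, a set $S$ with $|S|\le\theta_{t-1}n$, and a vector $a\in V$ with $a_S=0$ and $\|a\|_\infty\le1$. If $|S\cup T_t|>\theta_tn$, put $z=0$. Otherwise Lemma 3.3 gives $z=a\odot1_{T_t^c}+e\in V$, vanishing on $S\cup T_t$, with $\|e\|_\infty\le\kappa^{-1}\sqrt{|T_t|/n}$. Then $\|z\|_\infty\le2/\kappa$. Averaging over $T_t$ and using (5.1),
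$$\|a-\mathbb Ez\|_\infty\le\rho+\sqrt\rho/\kappa+\rho\le1/2.$$
The residual $a-\mathbb Ez$ again lies in $V$ and vanishes on $S$. Summing a geometric series as before, we obtain a function $z(T_t)\in V$ that vanishes on $S\cup T_t$, is zero if $|S\cup T_t|>\theta_tn$, and satisfies
$$\|z\|_\infty\le4/\kappa,\qquad\mathbb Ez=a.$$

**(iii) Assembly.** Define $z_t$ by applying (ii), rescaled, to $a=z_{t-1}$ and $S=S_{t-1}$. If $z_{t-1}=0$, put $z_t=0$. Then $z_r\in V$ vanishes on $S_r$, $\|z_r\|_\infty\le M(4/\kappa)^r$, and $\mathbb E[z_r\mid y]=z_1$.

The vector $z_r$ depends only on $y$ and $T_1,\dots,T_r$. Given these, the entries of $x$ outside $T_1$ have mean zero. Therefore
$$\mathbb E[z_rx^*]=\sqrt\rho\,\mathbb E[z_ry^*]=\sqrt\rho\,R.$$
The function $\zeta_R(x)=\rho^{-1/2}\,\mathbb E[z_r\mid x]$ has all the required properties. □

### 5.3 Proof of Lemma 5.3

Let $C_1$ be the constant of Lemma B.2. For $1\le t\le t_0\doteq\lceil2\log_2n\rceil$, take disjoint batches of samples of sizes
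$$q_t=\lceil2^{-t-1}q+16C_1^2K^2n\rceil.$$
They fit among the $q$ samples if $C_2$ is large enough. Put $R^{(0)}=R$. For $j$ in batch $t$ set $z_j=\zeta_{R^{(t-1)}}(x_j)/q_t$, and let
$$R^{(t)}=R^{(t-1)}-\sum_{j\in\text{batch }t}z_jx_j^*.$$
Put $z_j=0$ for unused samples.

Batch $t$ is independent of $R^{(t-1)}$. By Lemmas 5.2 and B.2, except with probability $ne^{-n}$,
$$\|R^{(t)}\|_{2,\infty}\le C_1K\sqrt{n/q_t}\,\|R^{(t-1)}\|_{2,\infty}\le\tfrac14\|R^{(t-1)}\|_{2,\infty}.$$
So, except with probability $t_0ne^{-n}$, the admissible matrix $Z_R=[z_1,\dots,z_q]$ satisfies

$$\|Z_R\|_\infty\le4K\|R\|_{2,\infty}/q,\qquad\|R-Z_RX^*\|_{2,\infty}\le n^{-4}\|R\|_{2,\infty}. \tag{5.2}$$

By a union bound, with probability at least $1-e^{-n/2}$, (5.2) holds for $R$ and for each element $E_a$ of a fixed Frobenius-orthonormal basis of $\mathcal R$. Extend $E_a\mapsto Z_{E_a}$ to a linear map $\mathcal Z$. The coefficients of any $Q\in\mathcal R$ in this basis have $\ell^1$ norm at most $n^{3/2}\|Q\|_{2,\infty}$. Hence
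$$\|\mathcal Z(Q)\|_\infty\le4Kn^{3/2}\|Q\|_{2,\infty}/q,\qquad\|Q-\mathcal Z(Q)X^*\|_{2,\infty}\le\tfrac12\|Q\|_{2,\infty}.$$
A Neumann series now gives an exact right inverse of $Z\mapsto ZX^*$ on $\mathcal R$, of norm at most $8Kn^{3/2}/q$. This proves (a). Applying the right inverse to $R-Z_RX^*$ and adding the result to $Z_R$ gives the required $Z$. □

## 6 Failure above the Threshold

We now prove Theorem 2.1(ii). Here $\theta>\theta_\star$, so $J_\star<\beta v\theta$. Let $B=G-\operatorname{diag}(G^2)$, and let $\partial(x)$ be the subdifferential of the $\ell^1$ norm at $x$. Define
$$\psi(x)=\max\{\langle w,Bx\rangle: w\in\partial(x)\cap V\},$$
with $\psi(x)=-\infty$ if the set is empty. By linear programming duality,

$$\inf_{h\in Bx+\ker A}\ \max_{w\in\partial(x)}\langle w,h\rangle=\psi(x). \tag{6.1}$$

**Lemma 6.1.** *There is $\eta>0$ such that $\psi(x)\le-\eta n$ w.h.p. over $A$ and a single column $x$.*

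*Proof of Theorem 2.1(ii).* Put $\psi_+=\max\{\psi,-\eta n\}$. The variable $\psi_+(x)+\eta n$ is nonnegative and is w.h.p. zero. On the event $\|G\|\le2C_0$, it is $O(n+\sqrt n\|x\|)$. Its expectation on that event is therefore $o(n)$. By Markov's inequality, for any $p$, w.h.p.
$$\sum_{j=1}^p\psi_+(x_j)\le-\eta np/2.$$
By (6.1), there are $h_j\in Bx_j+\ker A$ such that $\Delta_X=[h_1,\dots,h_p]$ has $f'(\Delta_X)<0$. With $\Delta_A=-AB$, we have $\Delta_AX+A\Delta_X=0$ and $\operatorname{diag}(A^*\Delta_A)=-\operatorname{diag}(GB)=0$. Lemma 3.1 completes the proof. □

*Proof of Lemma 6.1.* We use Gaussian comparison, as in Stojnic's treatment of (1.1) [Sto09]. If $v>0$, choose $\ell\ge0$ with $J_\star<\ell^2<\beta v\theta$. If $v=0$, put $\ell=0$. In both cases $J_\star<\ell^2$.

**(i) Isolating a Gaussian direction.** Let $E=\bar G-\frac nm\bar P$. Then $\frac1n\operatorname{tr}E\to0$ and $\frac1n\operatorname{tr}E^2\to v/\delta$. Consequently
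$$\langle x,Ex\rangle=o(n),\qquad\tfrac1n\|Ex\|^2=\theta v/\delta+o(1),\qquad\tfrac1n\|\bar Px\|^2=\theta\delta+o(1).$$
Given $x$ and $\bar V$, the law of $Ex\in\bar V$ is invariant under the orthogonal maps of $\bar V$ that fix $\bar Px$. So we can construct a standard Gaussian vector $g\in\mathbb R^n$, independent of $(x,\bar V)$, such that

$$\big\|Ex-\delta^{-1}\sqrt{\theta v}\,\bar Pg\big\|=o(\sqrt n). \tag{6.2}$$

Suppose that $w\in\partial(x)\cap V$ and $\langle w,Bx\rangle>-\eta n$. By (3.1), $\bar w=Dw$ lies in $\bar V$ and $\|\bar w-w\|_\infty=o(1)$. We have
$$\langle w,Bx\rangle=\langle w,Gx\rangle-\sum_i(G^2)_{ii}|x_i|.$$
It follows that
$$\tfrac1n\langle\bar w,\bar Gx\rangle\ge\gamma(1+v)/\delta-\eta-o(1),\qquad\tfrac1n\langle\bar w,\bar Px\rangle=\tfrac1n\langle\bar w,x\rangle=\gamma+o(1).$$
Subtracting gives $\frac1n\langle\bar w,Ex\rangle\ge\gamma v/\delta-\eta-o(1)$. If $v>0$, then (6.2) yields
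$$\tfrac1n\langle\bar w,g\rangle\ge\sqrt{\beta v\theta}-\eta\delta/\sqrt{\theta v}-o(1).$$
We fix $\eta$ so small that the limit of the right side exceeds $\ell$. If $v=0$, any $\eta>0$ will do. It now suffices to show that, for some fixed $\epsilon>0$, w.h.p. $\bar V$ misses the compact set
$$\mathcal K=\big\{w:\ \operatorname{dist}_{\ell^\infty}(w,\partial(x))\le\epsilon,\ \ |\langle g,w\rangle|\ge\ell n\big\}.$$

**(ii) Comparison.** Let $g'\in\mathbb R^n$ be a further independent standard Gaussian vector. Let $\mathcal E$ be the event that some $w\in\mathcal K$ satisfies
$$\big(\tfrac1n\langle g',w\rangle\big)^2\ge\tfrac{1-\delta}n\|w\|^2-\epsilon.$$
The subspace $\bar V$ is independent of $\mathcal K$, and is distributed as the kernel of an $(n-m)\times n$ Gaussian matrix. In (B.3) we have $\|g''\|^2/n=1-\delta+o(1)$, so
$$\mathbb P[\mathcal K\cap\bar V\ne\emptyset]\le2\,\mathbb P[\mathcal E]+o(1).$$
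When $\delta=1$ this is immediate, since $\mathcal E$ is then the event $\mathcal K\neq\emptyset$. Define
$$Q(w)=\big(\tfrac1n\langle g,w\rangle\big)^2+\big(\tfrac1n\langle g',w\rangle\big)^2-\tfrac{1-\delta}n\|w\|^2.$$
If $\mathcal E$ occurs and $\|g\|,\|g'\|\le2\sqrt n$, then $\max_{w\in\partial(x)}Q(w)\ge\ell^2-C\epsilon$ for an absolute constant $C$.

**(iii) A scalar problem.** For $w\in\partial(x)$, put $a=\frac1n\langle g,w\rangle$ and $a'=\frac1n\langle g',w\rangle$. Both lie in $[-2,2]$ when $\|g\|,\|g'\|\le2\sqrt n$, and
$$Q(w)=\frac1n\sum_i\Big(2(ag_i+a'g_i')w_i-(1-\delta)w_i^2\Big)-a^2-a'^2.$$
Holding $(a,a')$ fixed, bound each summand by its maximum over the permitted values of $w_i$. These maxima are iid, and they are Lipschitz in $(a,a')$ with an integrable constant. So their average converges uniformly on $[-2,2]^2$. Put $r=\sqrt{a^2+a'^2}$, and let $\lambda=r/(1-\delta)$, or $\lambda=\infty$ if $\delta=1$. The limiting upper bound is
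$$2r(1-\theta)\,\mathbb E\,\mathsf g[\lambda\mathsf g]_1-r^2-(1-\delta)\big(\theta+(1-\theta)\mathbb E[\lambda\mathsf g]_1^2\big)\le J(\lambda),$$
where $\mathsf g\sim\mathcal N(0,1)$. Hence $\max_{\partial(x)}Q\le J_\star+o(1)$. If $C\epsilon<\ell^2-J_\star$, then $\mathbb P[\mathcal E]\to0$. □

## 7 Proofs of the Corollaries

*Proof of Corollary 2.2.* The matrix $\frac nm\bar P$ is orthogonally invariant, has range $\bar V$, and satisfies (2.1) with $v=0$. Since $\theta<\theta_{\rm DT}$, Theorem 4.1 applied to this matrix gives a vector $u$ satisfying (4.1) and (4.2) for $\bar V$, with $\eta$ as small as we like. By (3.1), the same holds for $V$.

Lemmas 3.2 and 3.3 then give, w.h.p. for every $j$, a vector in $V$ that equals $\operatorname{sign}x_j$ on the support of $x_j$ and has magnitude less than one elsewhere. By (3.2), $A$ is injective on that support. Thus $x_j$ is the unique solution of (1.1). The function in the corollary therefore equals $\|X\|_1$ at $A$, and it is smaller along the curve of Theorem 2.1(ii). □

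*Proof of Corollary 2.3.* The scale of $T$ does not affect the claim. So we may take $T=(\bar A\Sigma\bar A^*)^{-1/2}$, where $\Sigma=D^{-1}X'X'^*D^{-1}/(\theta p')$. Subgaussian covariance estimation [Ver18, Theorem 4.6.1] and (3.1) give $\|\Sigma-I\|=o(1)$. Hence $(T\bar A)^*(T\bar A)$ lies between $(1-o(1))\bar P$ and $(1+o(1))\bar P$.

The dictionary $\hat A$ is $T\bar A$ with normalized columns. It therefore satisfies (3.1) with $\frac nm\bar P$ in place of $\bar G$, and it is independent of $X$. So the proof of Theorem 2.1 applies to $(\hat A,X)$ with $v=0$.

Finally, $\hat X=D'X$ for a positive diagonal matrix $D'$. The map $(\Delta_A,\Delta_X)\mapsto(\Delta_AD'^{-1},\Delta_X)$ is a bijection from the tangent pairs at $(\hat A,X)$ to those at $(\hat A,\hat X)$, and it preserves $f'$. Both hypotheses of Lemma 3.1 thus transfer to $(\hat A,\hat X)$. □

## A The Threshold Function

**Lemma A.1.** *The function $J_\star$ is continuous and strictly decreasing in $\theta$. Equation (2.4) has a unique solution $\theta_\star\in(0,\delta]$, and (2.5) holds. If $\theta<\theta_\star$, there are $\varepsilon\in(0,1)$ and a finite $\lambda\ge0$ satisfying (4.4).*

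*Proof.* Let $J_a$ be the function (2.3) with clipping level $a$ in place of $1$. Put
$$\alpha(\lambda)=(1-\theta)\mathbb P[\lambda|g|<a],\qquad\mu(\lambda)=(1-\theta)\mathbb E\big[g^21_{\lambda|g|<a}\big].$$
Integration by parts gives $(1-\theta)\mathbb E\,g[\lambda g]_a=\lambda\alpha(\lambda)$, and the left side has derivative $\mu(\lambda)$. The derivative of $(1-\theta)\mathbb E[\lambda g]_a^2$ is $2\lambda\mu(\lambda)$. Hence

$$J_a'(\lambda)=2\lambda\mu(\lambda)\big(\alpha(\lambda)-(1-\delta)\big), \tag{A.1}$$

and $\alpha$ decreases from $1-\theta$ to $0$.

Take $a=1$. If $\delta=1$, the maximum is at $\lambda=\infty$ and equals $\frac2\pi(1-\theta)^2$. If $\theta<\delta<1$, it is at $\lambda=1/t$, with $t$ as in (2.5). Substituting
$$\mathbb E\big[g^21_{|g|<t}\big]=\mathbb P[|g|<t]-\sqrt{2/\pi}\,te^{-t^2/2}$$
gives (2.5).

The function $J$ is jointly continuous in $(\theta,\lambda)\in[0,1]\times[0,\infty]$. For fixed $\lambda$ it is strictly decreasing in $\theta$, unless $\lambda=0$ and $\delta=1$. So $J_\star$ is continuous and strictly decreasing. By (A.1), $J_\star(\delta,0)>0$ and $J_\star(\delta,\delta)=-(1-\delta)\delta\le0$. Thus $\theta_\star$ exists and is unique.

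If $\theta<\theta_\star$, then $\sup_\lambda J_a(\lambda)>\beta v\theta$ for some $a=1-\varepsilon<1$, while $J_a(0)\le0$. Let $\lambda$ be the smallest solution of $J_a(\lambda)=\beta v\theta$. This is the equation in (4.4). If $\alpha(\lambda)\le1-\delta$, then by (A.1) $J_a$ would never exceed $\beta v\theta$, a contradiction. □

## B Technical Tools

We use three standard facts.

First, let $\mathsf S,\mathsf S'$ be centered and jointly Gaussian, with equal variances and correlation $r$. If $h$ has orthonormal Hermite coefficients $h_k$, then $\mathbb E\,h(\mathsf S)h(\mathsf S')=\sum_kh_k^2r^k$. Since $1-r^k\le k(1-r)$, every Lipschitz $h$ satisfies

$$\mathbb E\big(h(\mathsf S)-h(\mathsf S')\big)^2\le\mathbb E\,h'(\mathsf S)^2\cdot\mathbb E(\mathsf S-\mathsf S')^2. \tag{B.1}$$

Second, let $O$ be uniform on $SO(n)$, and let $\phi$ be $L$-Lipschitz in the Frobenius norm. Then, for an absolute constant $c_1>0$ [Mec19, Chapter 5],

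$$\mathbb P[\phi(O)\ge\mathbb E\phi(O)+t]\le\exp\big(-c_1(n-2)t^2/L^2\big). \tag{B.2}$$

Third, let $H\in\mathbb R^{d\times n}$, $g'\in\mathbb R^n$ and $g''\in\mathbb R^d$ have iid standard Gaussian entries, and let $\mathcal K\subset\mathbb R^n$ be compact. Gordon's inequality [Gor88], in the form of [TOH15, Theorem 3], gives

$$\mathbb P\Big[\min_{w\in\mathcal K}\|Hw\|<1\Big]\le2\,\mathbb P\Big[\min_{w\in\mathcal K}\big(\|w\|\|g''\|+\langle g',w\rangle\big)\le1\Big]. \tag{B.3}$$

**Lemma B.1.** *Let $\Phi(\omega)$ be a $1$-Lipschitz function of $(x,\operatorname{sign}x,b)\in\mathbb R^{3n}$, with median $M$. For large $n$,*
$$\mathbb P\big[|\Phi-M|>n^{1/3}\big]\le\exp(-n^{1/20}),\qquad\mathbb E(\Phi-M)^2\le2n^{2/3}.$$

*Proof.* The event $\mathcal B=\{\|x\|_\infty\le n^{1/24}\}$ fails with probability at most $2n\exp(-\Omega(n^{1/12}))$. If two points of $\mathcal B$ differ in $k$ coordinates, their values of $\Phi$ differ by at most $4n^{1/24}\sqrt k$. The set $\mathcal B\cap\{\Phi\le M\}$ has probability at least $1/3$. By the bounded differences inequality, $\omega$ lies at Hamming distance at least $k$ from this set with probability at most $3e^{-k^2/2n}$. Take $k=n^{7/12}/16$, and argue in the same way for $-\Phi$. This gives the tail bound. The second bound follows from the Cauchy–Schwarz inequality and $\mathbb E(\Phi-M)^4=O(n^2)$. □

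**Lemma B.2.** *Let $(a_j,x_j)$, $j\le q$, be iid pairs, with $|a_j|\le1$ and $x_j$ distributed as a column of $X$. Fix $l\in[n]$. For a constant $C_1$ depending only on the law of $\xi$, each of the bounds*
$$\Big\|\sum_j\big(a_jx_j-\mathbb E\,a_jx_j\big)\Big\|\le C_1\sqrt{qn},\qquad\Big|\sum_j\big(a_j|X_{lj}|-\mathbb E\,a_j|X_{lj}|\big)\Big|\le C_1\sqrt{qn}$$
*fails with probability at most $e^{-n}$.*

*Proof.* For each unit vector $z$, the variables $a_j\langle z,x_j\rangle$ have bounded subgaussian norm, and so do the $a_j|X_{lj}|$. Apply the subgaussian Hoeffding inequality. For the first bound, take a union bound over a $\frac12$-net of the sphere of size $5^n$. □

## C Proof of Lemma 3.2

By (3.1), $\ker A=D\ker\bar G$ with $\|D-I\|=o(1)$. So it suffices to prove (3.2) for $\ker\bar G$, which is distributed as the kernel of a standard Gaussian matrix $H\in\mathbb R^{m\times n}$. We work on the event $\|H\|\le3\sqrt n$, which holds w.h.p. Fix $\theta'<\theta''<\delta$, and let $k=\lfloor\theta''n\rfloor$.

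For $s\in(0,1)$, the unit vectors on any given set of $k$ coordinates have an $s$-net of size at most $(3/s)^k$. If some $k$-sparse unit vector $y$ has $\|Hy\|\le s\sqrt n$, then some net point $y'$ has $\|Hy'\|\le4s\sqrt n$. For a fixed $y'$, this has probability at most $(7s\sqrt{n/m})^m$. The total probability is at most
$$2^n(3/s)^k\big(7s\sqrt{n/m}\big)^m.$$
Since $(m-k)/n\to\delta-\theta''>0$, this tends to zero for a small fixed $s$.

Consequently, w.h.p., every $h\in\ker H$ and every set $U$ of size $k$ satisfy $s\|h_U\|\le3\|h_{U^c}\|$. Given $|S|\le\theta'n$, form $U$ by adding to $S$ the indices of the $k-|S|$ largest remaining entries of $|h|$. Then
$$\|h\|\le(1+3/s)\|h_{U^c}\|\le(1+3/s)\,\frac{\|h_{S^c}\|_1}{\sqrt{k-|S|}}.$$
As $k-|S|\ge(\theta''-\theta')n-1$, this proves (3.2). □

## D State Evolution

The next lemma is a version of the state evolution theorem for orthogonal message passing [MP17, RSF19, DLM24]. We include a proof, by the conditioning method of [Bol14], to cover degenerate covariances.

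**Lemma D.1.** *Let $O$ be Haar distributed on the orthogonal group, and let $\omega_1,\dots,\omega_n$ be iid copies of a fixed random element $\mathsf w$, independent of $O$. Let $D_1,\dots,D_K$ be deterministic diagonal matrices of bounded norm, with $\frac1n\operatorname{tr}D_k\to0$ and $\frac1n\operatorname{tr}D_kD_l\to d_{kl}$. Let $F_k(\mathsf w,s_1,\dots,s_{k-1})$ be Lipschitz in the $s$ variables, uniformly in $\mathsf w$, with $\mathbb EF_k(\mathsf w,0)^2<\infty$. Define, entrywise,*
$$f_k=F_k(\omega,s_1,\dots,s_{k-1}),\qquad s_k=OD_kO^*f_k.$$
*Let $\mathsf S_1,\dots,\mathsf S_K$ be centered, jointly Gaussian and independent of $\mathsf w$, with*
$$\mathbb E\,\mathsf S_k\mathsf S_l=d_{kl}\,\mathbb E\,\mathsf F_k\mathsf F_l,\qquad\mathsf F_k=F_k(\mathsf w,\mathsf S_1,\dots,\mathsf S_{k-1}).$$
*Suppose that $\mathbb E\,\mathsf F_k\mathsf S_l=0$ for $l<k$. Then, on an enlarged probability space, there are vectors $\hat s_k$ with $\|s_k-\hat s_k\|=o(\sqrt n)$ such that the rows of $(\omega,\hat s_1,\dots,\hat s_K)$ are iid copies of $(\mathsf w,\mathsf S_1,\dots,\mathsf S_K)$.*

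*Proof.* Regressing $\mathsf S_l$ on $\mathsf S_1,\dots,\mathsf S_{k-1}$ shows that $\mathbb E\,\mathsf F_k\mathsf S_l=0$ for all $k$ and $l$. Write $a\approx a'$ if $\|a-a'\|=o(\sqrt n)$, and let $\hat f_k=F_k(\omega,\hat s_1,\dots,\hat s_{k-1})$. We construct $\hat s_k$ inductively, together with vectors $\hat g_k$ whose rows are iid Gaussian with covariance $(\mathbb E\,\mathsf F_k\mathsf F_l)$, so that

$$O^*\hat f_k\approx\hat g_k,\qquad OD_k\hat g_k\approx\hat s_k. \tag{D.1}$$

Along the way we reveal a bounded number of pairs $(a,O^*a)$. The revealed vectors will be asymptotically orthogonal, with norms of order $\sqrt n$. Each $a$ will be $\approx$ a fixed linear combination of the $\hat f_l$ and $\hat s_l$. Given what has been revealed, $O$ is a uniformly distributed isometry between the orthogonal complements of the two revealed spans.

Suppose (D.1) holds for indices below $k$. In $L^2$, write $\mathsf F_k=\sum_{l<k}\alpha_l\mathsf F_l+\mathsf F^\perp$, with $\mathsf F^\perp$ orthogonal to the earlier $\mathsf F_l$. Put $a=\hat f_k-\sum_{l<k}\alpha_l\hat f_l$. If $\mathsf F^\perp=0$, then $a=0$ and we reveal nothing. Otherwise, since $\mathsf F^\perp$ is also orthogonal to every $\mathsf S_l$, the law of large numbers shows that the projection of $a$ on the revealed span is $\approx0$. Reveal $O^*a$. Its remaining component is uniform on a sphere in a subspace of bounded codimension. We can therefore couple it with a fresh standard Gaussian vector $g$ so that $O^*a\approx\|\mathsf F^\perp\|_{L^2}\,g$. In either case, set
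$$\hat g_k=\sum_{l<k}\alpha_l\hat g_l+\|\mathsf F^\perp\|_{L^2}\,g.$$

Next write $\mathsf S_k=\sum_{l<k}\alpha_l'\mathsf S_l+\mathsf S^\perp$ in the same way, and put $a'=D_k\hat g_k-\sum_{l<k}\alpha_l'D_l\hat g_l$. The trace assumptions give, for $i,l\le k$,
$$\tfrac1n\langle D_i\hat g_i,\hat g_l\rangle=o(1),\qquad\tfrac1n\langle D_i\hat g_i,D_l\hat g_l\rangle=\mathbb E\,\mathsf S_i\mathsf S_l+o(1).$$
So $\frac1n\|a'\|^2=\mathbb E(\mathsf S^\perp)^2+o(1)$, and the projection of $a'$ on the span of the revealed vectors $O^*a$ is $\approx0$. If $\mathsf S^\perp=0$, then $Oa'\approx0$ and we reveal nothing. Otherwise reveal $Oa'$. As before, $Oa'\approx\|\mathsf S^\perp\|_{L^2}\,g'$ for a fresh standard Gaussian vector $g'$. Setting
$$\hat s_k=\sum_{l<k}\alpha_l'\hat s_l+\|\mathsf S^\perp\|_{L^2}\,g'$$
gives (D.1) for the index $k$.

Finally, the Lipschitz property and (D.1) give $f_k\approx\hat f_k$ and $s_k\approx\hat s_k$ by induction. □

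## References

[AAJN16] A. Agarwal, A. Anandkumar, P. Jain, P. Netrapalli. Learning sparsely used overcomplete dictionaries via alternating minimization. *SIAM J. Optim.*, 2016.

[BKS15] B. Barak, J. Kelner, D. Steurer. Dictionary learning and tensor decomposition via the sum-of-squares method. *STOC*, 2015.

[BLM15] M. Bayati, M. Lelarge, A. Montanari. Universality in polytope phase transitions and message passing algorithms. *Ann. Appl. Probab.*, 2015.

[Bol14] E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model. *Comm. Math. Phys.*, 2014.

[CT05] E. Candès, T. Tao. Decoding by linear programming. *IEEE Trans. Inf. Theory*, 2005.

[DE03] D. Donoho, M. Elad. Optimally sparse representation in general (nonorthogonal) dictionaries via $\ell^1$ minimization. *PNAS*, 2003.

[DLM24] R. Dudeja, S. Liu, J. Ma. Optimality of approximate message passing algorithms for spiked matrix models with rotationally invariant noise. arXiv:2405.18081.

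[Don06] D. Donoho. High-dimensional centrally symmetric polytopes with neighborliness proportional to dimension. *Discrete Comput. Geom.*, 2006.

[Dor26] W. Dorrell. How optimality structures sparse dictionaries: theory for interpreting SAE representations. arXiv:2606.02385.

[DT09] D. Donoho, J. Tanner. Counting faces of randomly projected polytopes when the projection radically lowers dimension. *J. Amer. Math. Soc.*, 2009.

[GJB15] R. Gribonval, R. Jenatton, F. Bach. Sparse and spurious: dictionary learning with noise and outliers. *IEEE Trans. Inf. Theory*, 2015.

[Gor88] Y. Gordon. On Milman's inequality and random subspaces which escape through a mesh in $\mathbb R^n$. *Geometric Aspects of Functional Analysis*, 1988.

[Gro11] D. Gross. Recovering low-rank matrices from few coefficients in any basis. *IEEE Trans. Inf. Theory*, 2011.

[GS10] R. Gribonval, K. Schnass. Dictionary identification: sparse matrix-factorization via $\ell_1$-minimization. *IEEE Trans. Inf. Theory*, 2010.

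[GWW11] Q. Geng, H. Wang, J. Wright. On the local correctness of $\ell^1$-minimization for dictionary learning. arXiv:1101.5672.

[HH23] J. Hu, K. Huang. Global identifiability of $\ell_1$-based dictionary learning via matrix volume optimization. *NeurIPS*, 2023.

[Kas77] B. Kashin. Diameters of some finite-dimensional sets and classes of smooth functions. *Izv. Akad. Nauk SSSR*, 1977.

[LV10] Y. Lyubarskii, R. Vershynin. Uncertainty principles and vector quantization. *IEEE Trans. Inf. Theory*, 2010.

[Mec19] E. Meckes. *The Random Matrix Theory of the Classical Compact Groups*. Cambridge, 2019.

[MP17] J. Ma, L. Ping. Orthogonal AMP. *IEEE Access*, 2017.

[MSS16] T. Ma, J. Shi, D. Steurer. Polynomial-time tensor decompositions with sum-of-squares. *FOCS*, 2016.

[NW23] A. Novikov, S. White. Dictionary learning for the almost-linear sparsity regime. *ALT*, 2023.

[OD14] R. O'Donnell. *Analysis of Boolean Functions*. Cambridge, 2014.

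[OF96] B. Olshausen, D. Field. Emergence of simple-cell receptive field properties by learning a sparse code for natural images. *Nature*, 1996.

[RSF19] S. Rangan, P. Schniter, A. Fletcher. Vector approximate message passing. *IEEE Trans. Inf. Theory*, 2019.

[Sch15] K. Schnass. Local identification of overcomplete dictionaries. *JMLR*, 2015.

[SH25] Y. Sun, K. Huang. Global identifiability of overcomplete dictionary learning via L1 and volume minimization. *ICLR*, 2025.

[SK13] A. Sakata, Y. Kabashima. Statistical mechanics of dictionary learning. *EPL*, 2013.

[SQW17] J. Sun, Q. Qu, J. Wright. Complete dictionary recovery over the sphere I. *IEEE Trans. Inf. Theory*, 2017.

[Sto09] M. Stojnic. Various thresholds for $\ell_1$-optimization in compressed sensing. arXiv:0907.3666.

[SWW12] D. Spielman, H. Wang, J. Wright. Exact recovery of sparsely-used dictionaries. *COLT*, 2012.

[TOH15] C. Thrampoulidis, S. Oymak, B. Hassibi. Regularized linear regression: a precise analysis of the estimation error. *COLT*, 2015.

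[Ver18] R. Vershynin. *High-Dimensional Probability*. Cambridge, 2018.

[WWY20] Y. Wang, S. Wu, B. Yu. Unique sharp local minimum in $\ell_1$-minimization complete dictionary learning. *JMLR*, 2020.

[WY18] S. Wu, B. Yu. Local identifiability of $\ell_1$-minimization dictionary learning: a sufficient and almost necessary condition. *JMLR*, 2018.
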